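# The Holographic Yang–Mills String Tension Beyond the Planar Limit: Two Loops on the Membrane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute quantum corrections to the area law of the four dimensional gauge theory dual to near-extremal D4-branes, at large $N$ and any fixed value of $g_{YM}$. The confining string is then an M2-brane wrapped on the M-theory circle, and we evaluate its vacuum energy through two loops. The one-loop term is a single trilogarithmic function of $g_{YM}^2$. The two-loop term is a perfect square built from the same function. Each sums contributions of every genus. Effects beyond the probe membrane enter at the two-loop order through one number, which we do not compute and which shifts only the genus one coefficient. To this order the tension passes analytically from the string regime to the membrane regime.

## 1 Introduction

Near-extremal branes give a geometric picture of confinement [1]. Brandhuber, Itzhaki, Sonnenschein and Yankielowicz [2] applied the string prescription for Wilson loops [3] to the D4-brane at Hawking temperature $T$. They found an area law with tension

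$$\sigma_0=\frac{8\pi}{27}\,\lambda T^2,\qquad \lambda=g_{YM}^2N. \tag{1.1}$$

Their derivation uses a classical string and requires $1\ll\lambda\ll N^{2/3}$, so that $g_{YM}\to0$ at large $N$. Fluctuations of this string were studied in [4]. Bigazzi, Cotrone, Martucci and Pando Zayas [5] obtained the one-loop factor $1-\frac{27\ln 2}{4\lambda}$. To our knowledge this is the most accurate published value. It is a planar result.

Here we keep $x\equiv g_{YM}^2$ fixed and arbitrary as $N\to\infty$. We find

$$\boxed{\;\sigma=\frac{8\pi}{27}\lambda T^2\left[1-\frac{27}{4}\,\frac{f(x)}{\lambda}-\frac{243}{32}\,\frac{\big(f(x)-xf'(x)\big)^2}{\lambda^2}+\frac{c}{N^2}+O(N^{-3})\right]\;} \tag{1.2}$$

where

$$f(x)=2\int_0^1 du\;u\,\ln\!\Big(2\cosh\frac{xu}{4}\Big). \tag{1.3}$$

Since $f(0)=\ln2$, the result of [5] is the value of the second term at $x=0$. The coefficient of $x^{2h}$ is a genus $h$ contribution. Thus (1.2) extends [5] to every genus and by one more order in $1/\lambda$.

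The two terms containing $f$ are the complete one-loop and two-loop energies of the supermembrane, in analytic regularization. The number $c$ is independent of $x$ and $N$. It collects effects outside the probe action, and we do not determine it. That these effects take this form is an effective field theory argument, given with its assumption in section 6.1.

Semiclassical quantization of the M2-brane goes back to [6]. It has reproduced exact field theory results in $AdS_7\times S^4$ [7] and in ABJM theory [8]. The idea of summing non-planar corrections with a wrapped membrane is taken from [8]. The closest two-loop calculations are those of Beccaria, Kurlyand and Tseytlin for a supersymmetric membrane in $AdS_7\times S^4$ [9], and of Tseytlin and Wang in flat space [10]. We use their gauge and their treatment of power divergences. A perfect square already appears in the flat case [10]. Our background is curved, is not a supercoset and has no supersymmetry. Its Weyl tensor generates four-fermion vertices absent from [9,10], and these turn out to be essential.

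Section 2 recalls the background, and section 3 expands the membrane action to fourth order. Sections 4 and 5 contain the one-loop and two-loop calculations. In section 6 we estimate the remaining contributions, check the two limits of (1.2) and follow the tension between them.

## 2 A short review of the background

The near-extremal D4-brane lifts to the near-extremal M5-brane [1,2]. In units of the radius $L$, with $L^3=8\pi N l_p^3$, its metric is

$$ds^2=d\rho^2+a^2\,dX^mdX_m+b^2d\varphi^2+\tfrac14 d\Omega_4^2,\qquad a^3=\cosh3\rho,\quad b=\tfrac13 a\tanh 3\rho. \tag{2.1}$$

Here $m=0,\dots,4$ and $\varphi\sim\varphi+2\pi$. The four-form has frame components $F_{IJKL}=6\epsilon_{IJKL}$ on the sphere. In these units

$$M\equiv2\pi T=3,\qquad \tau_0\equiv T_2L^3=\frac{2N}{\pi}.$$

The M-theory circle is $X^2\sim X^2+\ell$, and fermions are periodic on it. In the conventions of [2], $\ell=g_5^2/2\pi$ and $g_{YM}^2=g_5^2T$. Hence

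$$M\ell=g_{YM}^2=x. \tag{2.2}$$

Away from its ends, a long confining string is a flat membrane at $\rho=0$ extended along $\xi^\alpha=(X^0,X^1,X^2)$. The string tension is its vacuum energy per unit length. Restoring $M$, the classical value is

$$\sigma_0=\ell\tau_0=\frac{2NM^3}{27\pi}\,\ell=\frac{2\lambda M^2}{27\pi}, \tag{2.3}$$

which is (1.1). Each membrane loop costs a factor $1/\tau_0\sim1/N$ at fixed $x$.

The eight normal coordinates $\phi^r$ are the two flat directions $z^A=(X^3,X^4)$, two Cartesian coordinates $y^i$ on the $(\rho,\varphi)$ cigar, and four normal coordinates $\omega^I$ on the sphere. Indices $u,v$ run over the four directions $(A,i)$. Indices $a,b$ run over all eleven.

The curvature operator is diagonal in the frame of (2.1). Near the tip $a=1+\frac32\rho^2+\dots$ and $b=\rho(1-\frac32\rho^2+\dots)$. The sectional curvatures of the seven dimensional factor at the tip are therefore $0$ for two flat directions, $-3$ for a flat and a cigar direction, and $9$ on the cigar. Subtracting the $AdS_7$ value $-1$ gives the diagonal entries of its Weyl tensor,

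$$w_{mn}=1,\qquad w_{mi}=-2,\qquad w_{12}^{\rm cigar}=10. \tag{2.4}$$

We set $w_{ab}=0$ if either index lies on the sphere.

## 3 The membrane action to fourth order

We write the action of [11] as $S=-\tau_0\int d^3\xi\,\mathcal L$, where $\mathcal L$ is $\sqrt{-h}$ plus the Wess–Zumino term. We work in static gauge.

### 3.1 Bosons

Let $n_{\alpha\beta}=\partial_\alpha\phi^r\partial_\beta\phi^r$. Expanding the induced volume gives

$$\mathcal L_{2B}=\tfrac12(\partial\phi)^2+\tfrac92y^2, \tag{3.1}$$

$$\begin{aligned}\mathcal L_{4B}={}&\tfrac18({\rm tr}\,n)^2-\tfrac14{\rm tr}\,n^2+\tfrac{27}{8}(y^2)^2+\tfrac34y^2\big[(\partial y)^2+(\partial\omega)^2+3(\partial z)^2\big]\\&-\tfrac32\big[y^2(\partial y)^2-(y\cdot\partial y)^2\big]-\tfrac23\big[\omega^2(\partial\omega)^2-(\omega\cdot\partial\omega)^2\big].\end{aligned} \tag{3.2}$$

The Wess–Zumino term adds a vertex proportional to $\epsilon_{IJKL}\,\omega^I d\omega^Jd\omega^Kd\omega^L$. Its expectation value vanishes, so it does not enter at two loops.

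### 3.2 Fermions

Let $E^a$ and $\psi$ be the vector and spinor supervielbeins, and let $D=d+\frac14\Omega^{ab}\Gamma_{ab}$. The constraints of eleven dimensional superspace [12] are

$$DE^a=\bar\psi\Gamma^a\psi,\qquad D\psi+E^a\mathcal T_a\psi=\tfrac12E^aE^b\varrho_{ab},$$

$$dC=\tfrac1{24}F_{abcd}E^aE^bE^cE^d-\tfrac12\bar\psi\Gamma_{ab}\psi\,E^aE^b, \tag{3.3}$$

where

$$\mathcal T_a=\tfrac1{288}\big(\Gamma_a{}^{bcde}-8\delta_a^b\Gamma^{cde}\big)F_{bcde}.$$

Majorana spinors obey $\bar\zeta\Gamma^{(k)}\chi=(-1)^{k(k+1)/2}\bar\chi\Gamma^{(k)}\zeta$. Let $\Gamma_*$ be the product of the four gamma matrices of the sphere. In our background $\mathcal T_a=\frac12\Gamma_a\Gamma_*$ along the seven dimensional factor, and $\mathcal T_I=-\Gamma_I\Gamma_*$.

We use the normal coordinate expansion [13]. Replace $\theta$ by $t\theta$. Contracting (3.3) with $\theta$ gives

$$\partial_tE^a=2\bar\theta\Gamma^a\psi,\qquad \partial_t\psi=D\theta+E^a\mathcal T_a\theta,\qquad \partial_tC=-\bar\theta\Gamma_{ab}\psi E^aE^b, \tag{3.4}$$

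the last up to an exact form. Differentiating the first and third constraints with respect to $t$ then gives

$$\partial_t\Omega_{c,ab}=-\bar\theta\big(\Gamma_a\varrho_{cb}-\Gamma_b\varrho_{ca}+\Gamma_c\varrho_{ab}\big)+\dots,\qquad \partial_tF_{abcd}=-12\,\bar\theta\Gamma_{[ab}\varrho_{cd]}. \tag{3.5}$$

Here $\Omega_{ab}=E^c\Omega_{c,ab}$, and the dots are terms of the form $F\bar\theta\psi$.

Let $\mathcal D_a=D_a+\mathcal T_a$ at $t=0$. Then $\psi=t\mathcal D\theta+t^3\psi^{(3)}+\dots$. To first order in $t$,

$$\varrho_{ab}=t[\mathcal D_a,\mathcal D_b]\theta=\tfrac t2\,w_{ab}\Gamma_{ab}\theta\quad\text{(no sum)}, \tag{3.6}$$

because $[\mathcal T_a,\mathcal T_b]$ cancels the curvature of $AdS_7\times S^4$.

By (3.4) the Lagrangian obeys

$$\partial_t\mathcal L=2\bar\theta K^\alpha\psi_\alpha,\qquad K^\alpha=\sqrt{-h}\,h^{\alpha\beta}E_\beta^a\Gamma_a+\tfrac12\epsilon^{\alpha\beta\gamma}E^a_\beta E^b_\gamma\Gamma_{ab}. \tag{3.7}$$

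Write $\gamma_\alpha$ for the three gamma matrices along the brane. We fix $\kappa$-symmetry by $\theta=\Pi\theta$. Here $\Pi=\frac12(1\pm\Gamma_{012})$ has rank 16, and its sign is chosen so that $\epsilon^{\alpha\beta\gamma}\Pi=-\gamma^{\alpha\beta\gamma}\Pi$. Any bilinear with an odd number of normal gamma matrices then vanishes. In particular there are no cubic vertices.

Split the pulled-back vielbein as $E_\beta{}^\gamma=\delta_\beta^\gamma+\mu_\beta{}^\gamma$ and $E_\beta{}^r=\partial_\beta\phi^r+\dots$. To second order in the fields,

$$\mu_\beta{}^\gamma=\tfrac32y^2\delta_\beta^\gamma+t^2p^\gamma{}_\beta,\qquad p_{\alpha\beta}=\bar\theta\gamma_\alpha\chi_\beta,\qquad \chi_\alpha=\big(\partial_\alpha+\tfrac12\gamma_\alpha\Gamma_*\big)\theta.$$

When it acts to the right of $\bar\theta$, the matrix $K^\alpha$ has the expansion

$$\begin{aligned}K_0^\alpha&=2\gamma^\alpha,\qquad K_1^\alpha=\gamma^\alpha\gamma^\beta\Gamma_r\,\partial_\beta\phi^r,\\ K_2^\alpha&=2\big({\rm tr}\mu\;\gamma^\alpha-\mu_\beta{}^\alpha\gamma^\beta\big)+\tfrac12{\rm tr}\,n\;\gamma^\alpha-n^{\alpha\beta}\gamma_\beta+\tfrac12\epsilon^{\alpha\beta\gamma}\partial_\beta\phi^r\partial_\gamma\phi^s\Gamma_{rs}.\end{aligned} \tag{3.8}$$

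The spin connection contains $\Omega^{mi}=3y^idX^m$. The pulled-back derivative therefore has $\mathcal D_\alpha^{(0)}\theta=\chi_\alpha$ and

$$\begin{aligned}\mathcal D^{(1)}_\alpha&=\tfrac32y^i\gamma_\alpha\Gamma_i+\tfrac12\partial_\alpha\phi^u\,\Gamma_u\Gamma_*-\partial_\alpha\omega^I\,\Gamma_I\Gamma_*,\\ \mathcal D^{(2)}_\alpha&=\tfrac34y^2\gamma_\alpha\Gamma_*+(\text{terms }\phi^r\partial_\alpha\phi^s).\end{aligned} \tag{3.9}$$

Integrating (3.7) from $t=0$ to $t=1$ gives

$$\mathcal L_{2F}=2\bar\theta\big(\gamma^\alpha\partial_\alpha+\tfrac32\Gamma_*\big)\theta, \tag{3.10}$$

$$\mathcal L_{BF}=\bar\theta\big(K_0^\alpha\mathcal D_\alpha^{(2)}+K_1^\alpha\mathcal D^{(1)}_\alpha+K_2^\alpha|_{t=0}\,\mathcal D^{(0)}_\alpha\big)\theta, \tag{3.11}$$

$$\mathcal L_{4F}=({\rm tr}\,p)^2-p_{\alpha\beta}p^{\beta\alpha}+\bar\theta\gamma^\alpha\psi^{(3)}_\alpha. \tag{3.12}$$

It remains to find $\psi^{(3)}$. One more derivative of (3.4) gives

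$$6t\,\psi^{(3)}=\tfrac14\partial_t\Omega^{ab}\Gamma_{ab}\theta+\partial_tE^a\,\mathcal T_a\theta+E^a\,\mathcal T_a(\partial_tF)\,\theta.$$

The terms without $\varrho$ are those of the $AdS_7\times S^4$ supercoset [14]. They contribute to (3.12) a Lorentz invariant vertex $V$ with three $\theta$'s and one $\chi$. We will need nothing more about $V$.

For the other terms, let $\Theta_Q=\bar\theta\Gamma_Q\theta$, where $Q$ is a set of distinct indices. Inserting (3.6) in (3.5) gives

$$\partial_t\Omega_{c,ab}=\tfrac t2(w_{ca}+w_{cb}-w_{ab})\Theta_{cab}+\dots,\qquad \partial_tF_Q=-t\,w_Q\Theta_Q.$$

Here $w_Q$ is the sum of $w_{ab}$ over the six pairs in a four-element set $Q$. If $q$ of the indices of $Q$ lie along the brane, the component $F_Q$ contributes to $\gamma^\alpha\mathcal T_\alpha$ the amount

$$\tfrac1{288}\big[24(3-q)-48q\big]F_Q\Gamma^Q=\tfrac14(1-q)F_Q\Gamma^Q.$$

Hence $\bar\theta\gamma^\alpha\psi_\alpha^{(3)}=V+W_3+W_4$, with

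$$\begin{aligned}W_3&=\frac1{48}\sum_{\alpha,a,b}(w_{\alpha a}+w_{\alpha b}-w_{ab})\,\Theta_{\alpha ab}\Theta^{\alpha ab},\\ W_4&=-\frac1{24}\sum_{|Q|=4}(1-q)\,w_Q\,\Theta_Q\Theta^Q.\end{aligned} \tag{3.13}$$

## 4 Area law at one loop

From (3.1) and (3.10), the membrane carries two bosons of mass $M$, six massless bosons, and eight Majorana fermions of mass $M/2$. These are the masses found for the string in [5], but the fields now live on $\mathbb R^2\times S^1_\ell$.

After Wick rotation we define

$$\int_k=\frac1\ell\sum_{k_2\in2\pi\mathbb Z/\ell}\int\frac{d^2k}{(2\pi)^2},$$

continued analytically in the number of non-compact dimensions. The integrals below have no poles, since the worldvolume is three dimensional. Ultralocal terms, including the measure and the $\kappa$-ghosts, vanish. The basic integral is

$$G(m)=\int_k\frac1{k^2+m^2}=\frac1{4\pi}\int_m^\infty d\varpi\,\coth\frac{\ell\varpi}2=-\frac1{2\pi\ell}\ln\Big(2\sinh\frac{m\ell}2\Big). \tag{4.1}$$

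A boson of mass $m$ adds $\varepsilon(m)=\frac\ell2\int_k\ln(k^2+m^2)$ to the tension, and $\varepsilon'(m)=m\ell G(m)$. In the combination

$$\sigma_1=2\varepsilon(M)+6\varepsilon(0)-8\varepsilon(M/2)$$

the value $\varepsilon(0)$ cancels. Therefore

$$\sigma_1=2M^2\ell\int_0^1du\,u\,\big[G(Mu)-G(Mu/2)\big]=-\frac{M^2}{2\pi}f(x), \tag{4.2}$$

where we used $\sinh2s=2\sinh s\cosh s$. The integral (1.3) evaluates to

$$f(x)=\frac x6+\frac8{x^2}\Big[\tfrac34\zeta(3)+{\rm Li}_3(-e^{-x/2})+\tfrac x2\,{\rm Li}_2(-e^{-x/2})\Big]. \tag{4.3}$$

## 5 Area law at two loops

With no cubic vertices, the two-loop term is

$$\sigma_2=\frac{\ell}{\tau_0}\big\langle\mathcal L_{4B}+\mathcal L_{BF}+\mathcal L_{4F}\big\rangle, \tag{5.1}$$

computed with the propagators of (3.1) and (3.10).

### 5.1 Coincident propagators

Define

$$\Delta_{\alpha\beta}(m)=\int_k\frac{k_\alpha k_\beta}{k^2+m^2},\qquad {\rm tr}\,\Delta(m)=-m^2G(m),$$

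and set

$$G_B=G(3),\qquad G_F=G(\tfrac32),\qquad B=\langle n\rangle=2\Delta(3)+6\Delta(0),\qquad \Phi=\Delta(\tfrac32).$$

A hat will denote the traceless part. Integrals odd in $k$ vanish, so $\langle\phi\,\partial\phi\rangle=0$.

The fermion propagator is $\frac14(\frac32\Gamma_*-i\gamma\cdot k)/(k^2+\frac94)$, with $\Pi$ understood. The conjugate of $\chi_\alpha$ is $\bar\chi_\alpha=\partial_\alpha\bar\theta-\frac12\bar\theta\gamma_\alpha\Gamma_*$. Using $\Phi=\hat\Phi-\frac34G_F\eta$ we find

$$\begin{aligned}\langle\theta\bar\theta\rangle&=s\,\Gamma_*,\qquad s\equiv\tfrac38G_F,\\ \langle\chi_\alpha\bar\theta\rangle&=\tfrac14\hat\Phi_{\alpha\beta}\gamma^\beta,\\ \langle\chi_\alpha\bar\chi_\beta\rangle&=\tfrac3{32}G_F\,\Gamma_*\big(\gamma_\alpha\gamma_\beta-3\eta_{\alpha\beta}\big)+(\text{terms linear in }\hat\Phi).\end{aligned} \tag{5.2}$$

It follows that

$$\langle\bar\theta\Gamma_*\theta\rangle=-6G_F,\qquad\langle p_{\alpha\beta}\rangle=-4\hat\Phi_{\alpha\beta}. \tag{5.3}$$

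All vertices are Lorentz invariant on the worldvolume. A contraction containing exactly one traceless tensor therefore vanishes.

### 5.2 Four bosons

Wick's theorem applied to the first two terms of (3.2) gives

$$\tfrac18({\rm tr}B)^2-\tfrac14{\rm tr}B^2-\tfrac14\sum_r({\rm tr}\,\Delta_r)^2.$$

Since ${\rm tr}B=-18G_B$ and $\sum_r({\rm tr}\,\Delta_r)^2=162G_B^2$, this equals

$$-\tfrac14{\rm tr}B^2=-\tfrac14{\rm tr}\hat B^2-27G_B^2.$$

For the remaining terms we need

$$\langle(y^2)^2\rangle=8G_B^2,\qquad\langle y^2(\partial y)^2\rangle=-36G_B^2,\qquad\langle(y\cdot\partial y)^2\rangle=-18G_B^2.$$

They contribute $(27-27+27)G_B^2$.

Terms with $(\partial z)^2$ or $(\partial\omega)^2$ vanish because ${\rm tr}\,\Delta(0)=0$. The last term of (3.2) also contains the infrared divergent $G(0)$. With a regulator mass $m$ it is proportional to $m^2G(m)^2$, which tends to zero. Thus

$$\langle\mathcal L_{4B}\rangle=-\tfrac14{\rm tr}\hat B^2. \tag{5.4}$$

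### 5.3 Two bosons and two fermions

The first term of (3.11) gives

$$\tfrac92\langle y^2\rangle\langle\bar\theta\Gamma_*\theta\rangle=-54\,G_BG_F.$$

In the second term only the massive fields $y^i$ contribute, and they give

$$\tfrac12\langle(\partial y)^2\rangle\langle\bar\theta\Gamma_*\theta\rangle=+54\,G_BG_F.$$

In the third term the piece with $\Gamma_{rs}$ has zero expectation value. Since $\langle p\rangle$ is traceless, only $-\langle n^{\alpha\beta}\rangle\langle p_{\beta\alpha}\rangle$ survives. Thus

$$\langle\mathcal L_{BF}\rangle=4\,{\rm tr}\,\hat B\hat\Phi. \tag{5.5}$$

### 5.4 Four fermions

By (5.2), every contraction of $\gamma^\alpha\chi_\alpha$ vanishes, as it must for the equation of motion. So $\langle({\rm tr}\,p)^2\rangle=0$. Every contraction of $V$ is linear in $\hat\Phi$, so $\langle V\rangle=0$.

The product $p_{\alpha\beta}p^{\beta\alpha}$ has three contractions. The direct one is $16\,{\rm tr}\hat\Phi^2$. The one that exchanges the two $\chi$'s contains $\hat\Phi_{\beta\delta}\gamma^\delta\gamma^\beta=0$. The third is

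$${\rm Tr}\big[\gamma_\alpha\langle\chi_\beta\bar\chi^\alpha\rangle\gamma^\beta\langle\theta\bar\theta\rangle\big]=16\cdot\tfrac3{32}\cdot\tfrac38\cdot(-12)\,G_F^2=-\tfrac{27}4G_F^2,$$

where we used $\gamma_\alpha(\gamma_\beta\gamma^\alpha-3\delta^\alpha_\beta)\gamma^\beta=-12$. Hence

$$\big\langle({\rm tr}\,p)^2-p_{\alpha\beta}p^{\beta\alpha}\big\rangle=-16\,{\rm tr}\hat\Phi^2+\tfrac{27}4G_F^2. \tag{5.6}$$

We turn to the Weyl vertices (3.13). For a fixed set $Q$ with an even number of normal indices,

$$\langle\Theta_Q\Theta^Q\rangle=s^2\Big[{\rm Tr}(\Gamma_Q\Gamma_*\Pi)\,{\rm Tr}(\Gamma^Q\Gamma_*\Pi)-2\,{\rm Tr}(\Gamma_Q\Gamma_*\Gamma^Q\Gamma_*\Pi)\Big]. \tag{5.7}$$

Let $e_Q$ be $+1$ or $-1$ as the number of sphere indices in $Q$ is even or odd. The second term in the bracket equals $32e_Q$ for $|Q|=3$ and $-32e_Q$ for $|Q|=4$. The first term is non-zero only when $Q$ consists of all four $I$'s or all four $u$'s, and then it equals $256$.

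These values are symmetric under permutations of the four $u$ directions. We may therefore replace (2.4) by its averages,

$$w_{\alpha\beta}=1,\qquad w_{\alpha u}=\tfrac14(2-4)=-\tfrac12,\qquad w_{uv}=\tfrac16(1-8+10)=\tfrac12.$$

In $W_3$ the types $\alpha\beta\gamma$, $\alpha uv$ and $\alpha uI$ occur $6$, $36$ and $96$ times. Their weights are $1$, $-\frac32$ and $-\frac12$, and the last type has $e_Q=-1$. The type $\alpha IJ$ has weight zero. So

$$\langle W_3\rangle=\tfrac{32}{48}s^2\,(6-54+48)=0. \tag{5.8}$$

In $W_4$ the types $\alpha\beta uI$, $uIJK$ and $IJKL$ have $w_Q=0$. The others are:

| type of $Q$ | number | $1-q$ | $w_Q$ | $\langle\Theta_Q\Theta^Q\rangle/s^2$ | product |
|---|---|---|---|---|---|
| $uuuu$ | 1 | 1 | 3 | 224 | 672 |
| $uuuI$ | 16 | 1 | 3/2 | 32 | 768 |
| $uuIJ$ | 36 | 1 | 1/2 | −32 | −576 |
| $\alpha\beta uu$ | 18 | −1 | −1/2 | −32 | −288 |
| $\alpha\beta IJ$ | 18 | −1 | 1 | −32 | 576 |

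The last column sums to $1152$. Therefore

$$\langle W_4\rangle=-48s^2=-\tfrac{27}4G_F^2. \tag{5.9}$$

This cancels the last term of (5.6), and

$$\langle\mathcal L_{4F}\rangle=-16\,{\rm tr}\hat\Phi^2. \tag{5.10}$$

### 5.5 The sum

Adding (5.4), (5.5) and (5.10) gives a perfect square,

$$\sigma_2=-\frac{\ell}{4\tau_0}\,{\rm tr}\,\hat\Sigma^2,\qquad\Sigma=B-8\Phi. \tag{5.11}$$

The tensor $\Sigma$ is the one-loop stress tensor, and it is determined by $\sigma_1$. Integrating by parts in the non-compact momenta gives the Euclidean components $\Sigma_{00}=\Sigma_{11}=-\sigma_1/\ell$. Differentiating $\varepsilon(m)$ with respect to $\ell$ gives $\Sigma_{22}=-\partial_\ell\sigma_1$. Since ${\rm tr}\hat\Sigma^2=\frac23(\Sigma_{22}-\Sigma_{11})^2$,

$$\sigma_2=-\frac{(\sigma_1-\ell\,\partial_\ell\sigma_1)^2}{6\sigma_0}=-\frac{9M^2}{16\pi\lambda}\,\big(f-xf'\big)^2. \tag{5.12}$$

Equations (2.3), (4.2) and (5.12) are the first three terms of (1.2).

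## 6 From strings to membranes, and (no) phase transition

### 6.1 Beyond the probe action

We now count the other contributions to $\sigma$ at fixed $x$. In our units $l_p^3\sim1/N$, and Newton's constant is $G_{11}\sim N^{-3}$.

(i) Local higher derivative terms correct the background and the membrane action. We assume that they start at relative order $l_p^6$. This is the standard counting in the bulk [15], and the same reasoning applies on the brane: a term of relative order $l_p^k$ reduces to $g_s^{k/3}$ in type IIA, which must be an even power of $g_s$. Evaluated on the classical membrane, such terms contribute at order $1/N$.

(ii) The classical membrane interacts with itself by tree-level exchange of supergravity fields. This is of order $G_{11}\tau_0^2\sim1/N$.

(iii) Three membrane loops, bulk loops that wind the circle, and quantum corrections to (i) and (ii) are all $O(N^{-2})$.

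In (i) and (ii) both the source and the fields are constant along the circle. Their contribution is therefore exactly proportional to $\ell$. This is the term $c/N^2$ in (1.2).

The constant $c$ can be eliminated in favour of $\tau=\lim_{\ell\to\infty}\sigma/\ell$. This is the tension of the confining membrane of the uncompactified theory. Using (4.3), we obtain

$$\tau=\frac{2M^3}{27\pi}\Big(N-\frac98+\frac cN+\dots\Big), \tag{6.1}$$

$$\sigma-\ell\tau=-\frac{M^2}{2\pi}\Big(f-\frac x6\Big)-\frac{9M^2}{16\pi\lambda}\big(f-xf'\big)^2+O(N^{-2}). \tag{6.2}$$

The right hand side of (6.2) contains no unknown constant. The membrane loops contribute nothing to $c$, because $\hat\Sigma$ vanishes at $\ell=\infty$. This is a non-supersymmetric counterpart of the two-loop cancellation in [9].

### 6.2 Small $g_{YM}$

Expanding (1.3) in powers of $x=\lambda/N$ gives

$$f=\ln2+\sum_{h\ge1}\frac{(1-4^{-h})\,B_{2h}}{2h\,(h+1)\,(2h)!}\,x^{2h}=\ln2+\frac{x^2}{64}-\frac{x^4}{9216}+\dots, \tag{6.3}$$

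$$(f-xf')^2=\ln^22-\frac{\ln2}{32}\,x^2+\Big(\frac1{4096}+\frac{\ln2}{1536}\Big)x^4+\dots, \tag{6.4}$$

where $B_{2h}$ are the Bernoulli numbers. Only even powers of $1/N$ appear, as a genus expansion requires. Both series converge for $g_{YM}^2<2\pi$. The first term of (6.3) reproduces [5]. Since $1/N^2=x^2/\lambda^2$, the constant $c$ mixes only with the $x^2$ term of (6.4).

The existence of this limit is a strong check of section 5. By (4.1), both $G_B$ and $G_F$ behave as $-\ln x/(2\pi\ell)$. Suppose a term $c_1G_B^2+c_2G_BG_F+c_3G_F^2$ had been left over in (5.11). It would produce $\ln^2g_{YM}$ or $\ln g_{YM}$ at fixed $\lambda$, unless $(c_1,c_2,c_3)\propto(1,-2,1)$. The bosonic calculation gives $c_1=0$. So a planar limit can exist only if $c_2=c_3=0$.

These are the two cancellations found in sections 5.3 and 5.4, where we did not impose them. The second would fail without the Weyl vertex $W_4$.

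### 6.3 Large $g_{YM}$

From (4.3), $f=\frac x6+\frac{6\zeta(3)}{x^2}+O(e^{-x/2})$. To the order considered,

$$\sigma=\ell\tau-\frac{3\zeta(3)}{\pi\ell^2}-\frac{27\,\zeta(3)^2}{2\pi^2\tau\,\ell^5}+O\big(e^{-g_{YM}^2/2}\big). \tag{6.5}$$

The power terms agree with the flat space two-loop energy of [10] for a membrane with six massless bosons and no fermions. This is as expected, since all other modes are massive. The leading exponential comes from a worldvolume fermion travelling around the M-theory circle.

### 6.4 Intermediate $g_{YM}$

The entropy was used in [2] to argue that no first order transition separates the D4-brane and M5-brane regimes. The classical entropy density does not depend on the size of the circle. The quantum corrections above do, so they give a finer test.

By (1.3), $f$ is analytic for ${\rm Re}\,x>0$. To the order computed, the string tension therefore has no singularity at any value of $g_{YM}$.

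The corrections are also small throughout. For $x>0$ we have $f\le\ln2+x/6$ and

$$f''=\frac18\int_0^1 du\,u^3\,{\rm sech}^2\frac{xu}4>0.$$

Hence $f-xf'$ decreases monotonically from $\ln2$ to $0$, and

$$0<-\frac{\sigma_1}{\sigma_0}\le\frac{27\ln2}{4\lambda}+\frac9{8N},\qquad 0<-\frac{\sigma_2}{\sigma_0}\le\frac{243\ln^22}{32\lambda^2}. \tag{6.6}$$

Both corrections lower the tension. They are uniformly small when $\lambda\gg1$ and $N\gg1$, with no upper bound on $g_{YM}$.

As in [2], the theory considered here is not pure Yang–Mills, because $\sigma\gg M^2$ and the Kaluza–Klein modes do not decouple. We have not treated the three dimensional area law of [2], which arises in type IIB. Determining $c$ would require the $l_p^6$ corrections to the background and to the brane, together with the self-interaction (ii). We leave this open.
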